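\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent \textbf{Proof. }}

\begin{document}

\title{Squishing dimers by an arbitrary factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We squish the hexagon lattice by a factor of $n$, and use this operation to decide exactly which $\bbZ_n\times\bbZ_n$ weightings of boxed 3D Young diagrams give the $n$th power of MacMahon's generating function. One such weighting uses a primitive $n$th root of unity. For it, we evaluate the generating function in a box of any size.
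\end{abstract}

\maketitle

\section{Introduction}

This paper is about an identity of Young~\cite{squish}. He showed that a certain signed count of the 3D Young diagrams in a $2a\times2b\times2c$ box is the square of the volume generating function for an $a\times b\times c$ box. His motivation was the Donaldson--Thomas partition function of $\bbC^3/(\bbZ_2\times\bbZ_2)$, computed in~\cite{YB}, and his tool was an operation on the hexagon lattice called ``squishing''. The identity is special in three ways: the scale factor is $2$, the weights take one particular value, and the sides of the box are multiples of the scale factor. We will address all three.

Let us first set up the generating functions. Fix an integer $n\geq2$.

\begin{definition}
A \emph{3D Young diagram} is a finite order ideal $\pi$ of $(\bbZ_{\geq0})^3$; its elements are \emph{boxes}. The \emph{color} of a box is its class in $\bbZ_n^3/\langle(1,1,1)\rangle\cong\bbZ_n\times\bbZ_n$.
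\end{definition}

\begin{definition}
A \emph{weighting} $q$ gives an indeterminate weight $p$ to the boxes of color $0$, and a weight $q_\chi\in\bbC^*$ to the boxes of each color $\chi\neq0$. Put $Q=p\prod_{\chi\neq0}q_\chi$. The \emph{partition function} $Z_q^{A,B,C}$ is the sum, over the diagrams $\pi$ inside an $A\times B\times C$ box, of the product of the weights of the boxes of $\pi$.
\end{definition}

We regard $Z_q^{A,B,C}$ as a polynomial in $Q$; its constant term is $1$. It is to be compared with MacMahon's polynomial~\cite{MacMahon}
\[
M_{a,b,c}(Q)=\sum_{\pi\subset a\times b\times c}Q^{|\pi|}
=\prod_{i=1}^a\prod_{j=1}^b\frac{1-Q^{i+j+c-1}}{1-Q^{i+j-1}}.
\]
Young's theorem says that the identity
\begin{equation}
\label{eqn:power}
Z_q^{na,nb,nc}=M_{a,b,c}(Q)^n\qquad\text{for all }a,b,c\geq0
\end{equation}
holds when $n=2$ and $q_1=q_2=q_3=-1$. Here $q_1,q_2,q_3$ are the weights of the three nonzero colors, called $q,r,s$ in~\cite{squish}.

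Our first result, Theorem~\ref{thm:classification}, characterizes the solutions of~\eqref{eqn:power} for every $n$. Squishing turns a weighting into a pair of $n\times n$ matrices $X,Y$, and \emph{\eqref{eqn:power} holds if and only if $X$ and $Y$ are simultaneously triangularizable}. For $n=2$, this condition is
\begin{equation}
\label{eqn:surfaces}
(1+q_1)(1+q_2)(1+q_3)(1+q_1q_2q_3)=0,
\end{equation}
so that Young's weighting is the point at which four surfaces of solutions meet. For every $n$, the condition holds when all $q_\chi$ equal one primitive $n$th root of unity $\zeta$. In that case $p=\zeta Q$, and the partition function is
\[
Z_\zeta^{A,B,C}(Q)=\sum_{\pi\subset A\times B\times C}\zeta^{|\pi|}\,
Q^{\#\{(i,j,k)\in\pi\,:\,i\equiv j\equiv k\ (\mathrm{mod}\ n)\}}.
\]

Our second result, Theorem~\ref{thm:all_boxes}, evaluates $Z_\zeta^{A,B,C}$ for \emph{all} $n,A,B,C$. There are four cases, according to the remainders $\alpha,\beta,\gamma$ of the sides modulo $n$. If no two remainders add up to more than $n$, then
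\[
Z_\zeta^{na+\alpha,\,nb+\beta,\,nc+\gamma}(Q)=
M_{a,b,c}^{\,n-\alpha-\beta-\gamma}\,M_{a+1,b,c}^{\,\alpha}\,M_{a,b+1,c}^{\,\beta}\,M_{a,b,c+1}^{\,\gamma}\;
Z_\zeta^{\alpha,\beta,\gamma}(Q^{a+b+c+1}).
\]
Like Lucas' theorem on binomial coefficients, this separates the quotients from the remainders. One other case has the same form, and in the remaining two the answer is a pure product.

The closest earlier work after~\cite{squish} is that of Foster and Young~\cite{FY}. They treat $n=2$ and even sides, show that squishing carries $2$-periodic weights to an $SL_2$ double dimer model, and study several specializations at roots of unity. The passage between $n$-periodic scalar weights and $n\times n$ matrices is also known. It goes back to Fock and Goncharov~\cite{FG}, and was developed for dimers by Kenyon and Ovenhouse~\cite{KO1,KO2}; see also~\cite{DKS}. Our Lemma~\ref{lemma:squish} is a version of it, which we prove in the form we need. Finally, $Z_\zeta^{A,B,C}(1)=M_{A,B,C}(\zeta)$, so at $Q=1$ our formulas reduce to evaluations of MacMahon's product, such as the one in Stembridge's $q=-1$ phenomenon~\cite{Stembridge}.

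\section{Matchings and determinants}

We need coordinates on the hexagon lattice. Indices $1,2,3$ are read modulo $3$. We write $e_i$ for the unit vectors of $\bbZ^3$, and put $\one=(1,1,1)$ and $|m|=m_1+m_2+m_3$.

The \emph{white} vertices are the $m\in\bbZ^3$ with $|m|=-2$, and the \emph{black} vertices are those with $|m|=-1$. The edge $(m,i)$, of \emph{direction} $i$, joins the white vertex $m$ to $m+e_i$. The faces are indexed by the $f\in\bbZ^3$ with $|f|=0$; the vertices of $f$ are $f-e_i$ and $f-\one+e_i$. For $\ba=(a_1,a_2,a_3)$, let $H_\ba$ be the subgraph induced on
\[
-a_{i+1}\leq m_i<a_i\qquad(i=1,2,3).
\]

In these coordinates, the usual bijection between diagrams in an $a_1\times a_2\times a_3$ box and perfect matchings of $H_\ba$ is as follows. The empty diagram uses direction $i$ on the region $m_{i+1}\geq0>m_{i+2}$. The box $(x,y,z)$ lies over the face $f=(x-y,y-z,z-x)$. Adding it replaces the three edges $(f-\one+e_i,\,i-1)$ by the three edges $(f-\one+e_i,\,i+1)$. In particular, every matching of $H_\ba$ has $a_1a_3$ edges of direction $3$.

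Given nonzero edge weights $\kappa$, the \emph{Kasteleyn matrix} $K$ of a subgraph sends a white vertex $m$ to $\sum_i\kappa(m,i)\,[m+e_i]$, where vertices outside the subgraph are omitted. Adding a box over $f$ changes a matching by an even permutation, and multiplies its weight by the \emph{face weight}
\[
\prod_{i=1}^3\frac{\kappa(f-\one+e_i,\,i+1)}{\kappa(f-\one+e_i,\,i-1)}.
\]
So on $H_\ba$, up to sign and the weight of the empty diagram's matching, $\det K$ is the generating function of diagrams in which each box carries the weight of its face.

We write $F\doteq G$ if $F=\lambda Q^kG$ with $\lambda\in\bbC^*$ and $k\in\bbZ$. If $F$ and $G$ both take the value $1$ at $Q=0$, this implies $F=G$.

The \emph{monochromatic} edge weights are $\kappa_Q(m,1)=\kappa_Q(m,2)=1$ and $\kappa_Q(m,3)=Q^{m_2}$. All their face weights are $Q$, so $\det K\doteq M_\ba(Q)$ on $H_\ba$.

Now let $q$ be a weighting. Two boxes have the same color exactly when their faces are congruent modulo $n$. Choose complex edge weights $\kappa(m,i)$, depending only on $i$ and on $m$ modulo $n$, whose face weights are $q_\chi$ in color $\chi\neq0$ and $p/Q$ in color $0$. This can be done because these $n^2$ numbers have product $1$: on the quotient torus, solve for the edges dual to a spanning tree of the faces, starting from the leaves. Then
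\begin{equation}
\label{eqn:twist}
\text{multiply }\kappa(m,3)\text{ by }Q^{\lfloor m_2/n\rfloor}\text{ whenever }m_3\equiv-1\pmod n.
\end{equation}
This multiplies the face weights of color $0$ by $Q$ and fixes the others. The resulting Kasteleyn matrix of $H_{A,B,C}$ therefore has $\det K\doteq Z_q^{A,B,C}$.

We will use one piece of linear algebra several times. If $\mathsf A$ is surjective, $\mathsf B$ is injective, and the block matrix below is square, then
\begin{equation}
\label{eqn:eliminate}
\det\begin{pmatrix}\mathsf A&0\\ \mathsf C&\mathsf B\end{pmatrix}
=\delta\cdot\det\bigl(\mathsf C:\ker\mathsf A\to\coker\mathsf B\bigr),
\end{equation}
where $\delta\neq0$ depends only on $\mathsf A$, $\mathsf B$ and the chosen bases. To see this, pass to bases adapted to the kernel of $\mathsf A$ and the image of $\mathsf B$.

\section{Squishing}

Write a vertex as $m=n\mu+r$, with $0\leq r_i<n$. Then $|\mu|$ is $-1$ or $-2$, so $\mu$ is again a vertex. \emph{Squishing} is the map $m\mapsto\mu$. The preimage of $H_\ba$ is $H_{n\ba}$. We call the preimage of a single vertex $\mu$ a \emph{block}, black or white according to the color of $\mu$. For $n=2$, the blocks are the propellers of~\cite{squish}.

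In a black block, the white and black vertices have $|r|=n-2$ and $|r|=n-1$ respectively. In a white block, they have $|r|=2n-2$ and $|r|=2n-1$. The edges between blocks come in groups of $n$, one group for each edge $(\mu,i)$. They join the white vertices with $r_i=n-1$ in the white block $\mu$ to the black vertices with $r_i=0$ in the black block $\mu+e_i$. The rule~\eqref{eqn:twist} multiplies this group by $\kappa_Q(\mu,i)$, and does nothing inside the blocks.

Let $K_\bullet$ and $K_\circ$ be the Kasteleyn matrices of a black and a white block, and put
\[
V=\coker K_\bullet,\qquad W=\ker K_\circ .
\]
The group of edges in direction $i$, with its periodic weights $\kappa$, induces a map $T_i:W\to V$.

Fix a direction $t$. In a black block, the edges of direction $t$ match all the white vertices to the black vertices with $r_t>0$. In a white block, they match the white vertices with $r_t<n-1$ to all the black vertices. The other edges preserve $r_t$, so the two corresponding square submatrices are triangular and invertible. This proves the following.
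\begin{itemize}
\item[($*$)] $K_\bullet$ is injective, and the black vertices with $r_t=0$ form a basis of its cokernel. $K_\circ$ is surjective, and the coefficients of the white vertices with $r_t=n-1$ form a coordinate system on its kernel.
\end{itemize}
In particular, each $T_t$ is an isomorphism of $n$-dimensional spaces. Note for later use that the same argument proves ($*$) for any part of a block which is cut out by conditions on the two coordinates other than $r_t$.

\begin{definition}
The \emph{squished matrices} of $q$ are $X=T_2T_1^{-1}$ and $Y=T_3T_1^{-1}$ in $GL(V)$.
\end{definition}

Everything we say about them holds for any choice of $\kappa$.

\begin{lemma}
\label{lemma:squish}
Write the monochromatic Kasteleyn matrix of $H_\ba$ as $K_1+K_2+K_3$, according to the directions of the edges. Then
\[
Z_q^{n\ba}\doteq\det(K_1\otimes1_V+K_2\otimes X+K_3\otimes Y).
\]
\end{lemma}

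\pf Apply~\eqref{eqn:eliminate} to the Kasteleyn matrix of $H_{n\ba}$, with $\mathsf A$ the sum of the white blocks and $\mathsf B$ the sum of the black blocks. Neither involves $Q$, and the induced map is $\sum_iK_i\otimes T_i$. Now identify $W$ with $V$ by $T_1$. $\hfill\square$

\begin{lemma}
\label{lemma:root}
Suppose that every $q_\chi$ equals the primitive $n$th root of unity $\zeta$. Then $\kappa$ can be chosen so that $T_1=T_2=T_3$.
\end{lemma}

\pf Let $R$ be the graded algebra generated by $x_1,x_2,x_3$, with $x_jx_i=\zeta x_ix_j$ for $i<j$. Put $\ell=x_1+x_2+x_3$. The elements $x_i^n$ are central, and two applications of the $q$-binomial theorem give
\[
\ell^n=x_1^n+x_2^n+x_3^n.
\]
Take $\kappa(m,1)=1$, $\kappa(m,2)=\zeta^{m_1}$ and $\kappa(m,3)=\zeta^{m_1+m_2}$. All face weights are $\zeta$, as required. If $m$ is identified with the Laurent monomial $x_1^{m_1}x_2^{m_2}x_3^{m_3}$, the Kasteleyn matrix of $\kappa$ is left multiplication by $\ell$. Thus $V=R_{n-1}/\ell R_{n-2}$. Likewise, $W$ consists of the $w\in R_{2n-2}$, with all exponents less than $n$, for which $\ell w=\sum_ix_i^nv_i$ with $v_i\in R_{n-1}$; and $T_iw$ is the class of $v_i$.

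Given $v\in R_{n-1}$, write $\ell^{n-1}v=w+\sum_ix_i^nu_i$, where all exponents in $w$ are less than $n$ and $u_i\in R_{n-2}$. Then
\[
\ell w=\sum_ix_i^n(v-\ell u_i).
\]
So $w\in W$, and each $T_iw$ is the class of $v$. Hence $T_1^{-1}=T_2^{-1}=T_3^{-1}$. $\hfill\square$

\section{Three lemmas on the squished matrices}

We now ask what~\eqref{eqn:power} forces on $X$ and $Y$. Boxes of height $n$ will be enough. Rescale $X$ so that $\det X=1$. This does not affect Lemma~\ref{lemma:squish}, because multiplying $K_2$ by a constant amounts to rescaling the vertices. Define operators on $\End V$ by
\[
L(S)=XS,\qquad D(S)=YSY^{-1},\qquad \Phi(z)=(1-z)(1-zD)^{-1}L .
\]

\begin{lemma}
\label{lemma:height_one}
If the identity in~\eqref{eqn:power} holds for $c=1$ and all $a,b$, then for every $b\geq0$ the element $\Phi(Q^b)\cdots\Phi(Q^2)\Phi(Q)(1_V)$ of $\End V\otimes\bbC(Q)$ has determinant $1$.
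\end{lemma}

\pf Let $a,b\geq1$. The edges of direction $1$ match all vertices of $H_{a,b,1}$ except two: the white vertex with $(m_2,m_3)=(-1,-a)$, and the black vertex with $(m_2,m_3)=(b-1,0)$. On the matched vertices, the matrix of Lemma~\ref{lemma:squish} is unitriangular. Its Schur complement is a sum over the monotone lattice paths from $(-1,-a)$ to $(b-1,0)$, namely
\[
\pm Q^{-a}\sum_{k_0+\dots+k_b=a}Q^{k_1+2k_2+\dots+bk_b}\,Y^{k_b}X\cdots Y^{k_1}XY^{k_0}.
\]
Multiplying on the right by $Y^{-a}$ and comparing constant terms, we find that
\begin{equation}
\label{eqn:paths}
Z_q^{na,nb,n}=\det\Bigl(\sum_{k_1+\dots+k_b\leq a}(Q^bD)^{k_b}L\cdots(QD)^{k_1}L\,(1_V)\Bigr).
\end{equation}
Let $a\to\infty$ in $\bbC[[Q]]$. The sums become geometric series, and $M_{a,b,1}$ tends to $\prod_{i=1}^b(1-Q^i)^{-1}$. $\hfill\square$

\medskip

The next lemma lets us replace $Q,Q^2,\dots,Q^b$ by unrelated numbers. It is in the spirit of Etingof's theorem~\cite{Etingof} that the Galois group of a regular $q$-difference equation is generated by ratios of values of its connection matrix, but we prove it directly.

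\begin{lemma}
\label{lemma:progression}
Let $E$ be a finite-dimensional complex vector space. Let $\Phi(z)$ be an $\End E$-valued rational function which is regular and invertible at $0$ and $\infty$, and let $\Gamma$ be the group generated by its invertible values on $\bbC\cup\{\infty\}$. Suppose that $v\in E$, and that a polynomial $\theta$ on $E$ vanishes at $\Phi(Q^b)\cdots\Phi(Q)v$, identically in $Q$, for every $b\geq0$. Then $\theta$ vanishes on $\Gamma v$.
\end{lemma}

\pf Assume $\theta\neq0$, and put $v_b=\Phi(Q^{b-1})\cdots\Phi(Q)v$. Let $\cP$ be the space of polynomials on $E$ of degree at most $\deg\theta$, on which $g\in GL(E)$ acts by $\eta\mapsto\eta\circ g^{-1}$. Let $\cL$ be the set of $\eta(z,Q)\in\cP\otimes\bbC(z,Q)$ such that $\eta(Q^b,Q)$ vanishes at $v_b$ for all large $b$. A nonzero polynomial in $z,Q$ stays nonzero at $z=Q^b$ for large $b$, so $\cL$ is a well-defined $\bbC(z,Q)$-subspace. It contains $\theta$. Let $\omega(z,Q)$ be the wedge product of a basis of $\cL$ with coefficients in $\bbC[z,Q]$.

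Since $v_{b+1}=\Phi(Q^b)v_b$, if $\eta(z,Q)$ lies in $\cL$ then so does $\eta(Qz,Q)\circ\Phi(z)$. Comparing dimensions gives
\begin{equation}
\label{eqn:plucker}
[\omega(Qz,Q)]=\Phi(z)\,[\omega(z,Q)],
\end{equation}
where brackets denote the line spanned by a vector.

For $t\in\bbZ$ and an indeterminate $u$, let $\omega_t(u)$ be the coefficient of the lowest power of $Q$ in $\omega(uQ^t,Q)$. Substituting $z=uQ^t$ in~\eqref{eqn:plucker}, we get
\[
[\omega_{t+1}]=
\begin{cases}
\Phi(0)\,[\omega_t]&\text{if }t>0,\\
\Phi(u)\,[\omega_t]&\text{if }t=0,\\
\Phi(\infty)\,[\omega_t]&\text{if }t<0.
\end{cases}
\]
For all $t\gg0$, the vector $\omega_t$ comes from one and the same monomial $z^jQ^k$ of $\omega$. So $[\omega_t]=[\omega_+]$ for a constant vector $\omega_+$. It follows that $\Phi(0)$ fixes $[\omega_+]$, and by descending induction that $[\omega_1]=[\omega_+]$. In the same way, starting from $t\ll0$, we see that $[\omega_0]=[\omega_-]$ for a constant vector $\omega_-$. Therefore $\Phi(u)[\omega_-]=[\omega_+]$ identically in $u$. Setting $u=0$ shows that $[\omega_-]=[\omega_+]$, and so $\Gamma$ fixes $[\omega_+]$.

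Homogeneous equations pass to lowest-order terms. Hence $\omega_+$ satisfies the Pl\"ucker relations, and $\theta\wedge\omega_+=0$. So $\omega_+$ represents a $\Gamma$-stable subspace $\cL_+\subset\cP$ which contains $\theta$. Finally, for large $b$, the contraction of $\omega(Q^b,Q)$ with evaluation at $v_b$ is zero. The lowest-order term of this equation says that every element of $\cL_+$ vanishes at $\Phi(0)^{b-1}v$. By stability, every element of $\cL_+$ vanishes on $\Gamma v$. $\hfill\square$

\medskip

For the last lemma, we recall two standard facts about a complex reductive group $G$, possibly disconnected. First, each element of finite order lies in a maximal compact subgroup, and such a subgroup is Zariski dense~\cite[Chapter 5]{OV}. Second, by the Jacobson--Morozov theorem, each unipotent element other than $1$ is the image of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ under a homomorphism $SL_2\to G$ with finite kernel.

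\begin{lemma}
\label{lemma:group}
Suppose that $g^{-1}Y^kgY^{-k}$ is unipotent for all $k\geq1$ and all $g$ in the group $\langle X,Y\rangle$. Then $X$ and $Y$ are simultaneously triangularizable.
\end{lemma}

\pf Replace $V$ by the direct sum of its composition factors. It is then enough to show that $X$ and $Y$ commute, and the Zariski closure $G$ of $\langle X,Y\rangle$ is reductive. Unipotence is a closed condition. So $g^{-1}ygy^{-1}$ is unipotent for all $g\in G$ and all $y$ in the closure of $\{Y^k:k\geq1\}$. This closure is a group, and contains the Jordan components $Y_s$ and $Y_u$.

If such a $y$ has finite order, choose a maximal compact subgroup $U$ containing it. The only unipotent element of $U$ is $1$, so $y$ commutes with $U$, and hence with $G$. Elements of finite order are dense in the closure of $\langle Y_s\rangle$, so $Y_s$ is central.

If $Y_u\neq1$, apply the Jacobson--Morozov theorem. The commutator of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with its transpose has trace $3$. Its image in $G$ is thus semisimple of infinite order, but also unipotent, which is absurd. So $Y=Y_s$ is central. $\hfill\square$

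\section{The weightings which give a power of MacMahon's function}

\begin{theorem}
\label{thm:classification}
For any $n\geq2$ and any weighting $q$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Z_q^{na,nb,nc}=M_{a,b,c}(Q)^n$ for all $a,b,c$;
\item[(b)] $Z_q^{na,nb,n}=M_{a,b,1}(Q)^n$ for all $a,b$;
\item[(c)] the squished matrices $X$ and $Y$ are simultaneously triangularizable.
\end{enumerate}
They hold when all $q_\chi$ equal one primitive $n$th root of unity.
\end{theorem}

\pf Suppose that $X$ and $Y$ are upper triangular, with diagonal entries $\xi_k$ and $\eta_k$. The determinant in Lemma~\ref{lemma:squish} is then $\prod_{k=1}^n\det(K_1+\xi_kK_2+\eta_kK_3)$. In each factor, all face weights equal $Q$. So (c) implies (a), and clearly (a) implies (b).

Assume (b). We have $\Phi(0)=L$ and $\Phi(\infty)=D^{-1}L$, so Lemmas~\ref{lemma:height_one} and~\ref{lemma:progression} show that every element of the orbit $\Gamma\cdot1_V\subset\End V$ has determinant $1$. The group $\Gamma$ contains $L$ and $D$. So for each $g\in\langle X,Y\rangle$, the orbit contains $S=gY^{-j}$ for some integer $j$.

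For all but finitely many $z$, the group $\Gamma$ also contains $L\Phi(z)^{-1}=(1-zD)/(1-z)$. Multiplying these operators over the $k$th roots of a generic number $z$, we find that $(1-zD^k)/(1-z)\in\Gamma$. Applying this to $S$ gives
\[
\det(1-zS^{-1}Y^kSY^{-k})=(1-z)^n .
\]
Thus $S^{-1}Y^kSY^{-k}$ is unipotent, and so is its conjugate $g^{-1}Y^kgY^{-k}$. Lemma~\ref{lemma:group} now gives (c). The last assertion follows from Lemma~\ref{lemma:root}. $\hfill\square$

\medskip

Condition (c) is a finite list of equations: it says that $\tr\bigl((XY-YX)w\bigr)=0$ for every word $w$ in $X,Y$ of length less than $n^2$. Indeed, these words span the algebra generated by $X$ and $Y$, whose radical is the kernel of the trace form. For $n=2$ there is only one equation.

\begin{corollary}
\label{cor:two}
For $n=2$, the identity~\eqref{eqn:power} holds if and only if~\eqref{eqn:surfaces} does.
\end{corollary}

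\pf Equation~\eqref{eqn:paths}, together with a list of the $20$ diagrams in a $2\times2\times2$ box, gives
\[
\det(X+QYXY^{-1})=Z_q^{2,2,2}=(1+Q)^2+p\,(1+q_1)(1+q_2)(1+q_3)(1+q_1q_2q_3).
\]
So \eqref{eqn:surfaces} is necessary. If it holds, setting $Q=-1$ shows that $\det(XY-YX)=0$, which is the classical condition for two $2\times2$ matrices to have a common eigenvector. $\hfill\square$

\medskip

These four surfaces persist for every $n$. Give the color of the box $ke_i$ the weight $q_i(n-k)/k$, for $0<k<n$, and give the other nonzero colors weight $1$. We can realize this with weight $1$ inside the blocks, and weight $\binom{n-1}{r_i}q_i^{r_i}$ on the edges of direction $i+1$ between blocks. Then $V$ and $W^*$ are the spaces of forms of degree $n-1$ in commuting variables $x_i$ and $y_i$ respectively, subject to $\sum x_i=\sum y_i=0$. As an element of $V\otimes W^*$,
\[
T_{i+1}=(q_ix_iy_{i-1}+x_{i-1}y_i)^{n-1}.
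\]
So $X$ and $Y$ are symmetric powers of the matrices for $n=2$, and \eqref{eqn:power} holds whenever \eqref{eqn:surfaces} does.

\section{Three lemmas on incomplete blocks}

From now on we use the root of unity weighting, with $\kappa$ as in Lemma~\ref{lemma:root}. Consider a box with sides $na_i+\alpha_i$, where $0\leq\alpha_i\leq n$. Its graph squishes into $H_{\ba+\one}$, but the blocks along the boundary are incomplete. In the first two lemmas we assume that all $a_i\geq1$; the third will remove this assumption.

Call a vertex $\mu$ of $H_{\ba+\one}$ \emph{$i$-high} if $\mu_i=a_i$, and \emph{$j$-low} if $\mu_{j-1}=-a_j-1$. Since all $a_i\geq1$, a vertex is high for at most one $i$, and low for at most one $j$. The vertices which are neither form $H_\ba$.

\begin{definition}
A \emph{boundary datum} is a finite-dimensional space $V$ with subspaces $I_1,I_2,I_3$ and $N_1,N_2,N_3$, such that $\sum_j\dim I_j=\sum_i\dim V/N_i$. It is \emph{split} if $V=I_i\oplus N_i$ for each $i$. We write $\phi_{ij}:I_j\to V/N_i$ for the natural map.
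\end{definition}

Given a boundary datum, attach a space to each vertex of $H_{\ba+\one}$. This space is $V$ on $H_\ba$. It is $V/N_i$ at a vertex which is only $i$-high, $I_j$ at one which is only $j$-low, and $I_j/(I_j\cap N_i)$ at one which is both. In passing from the white end of an edge to the black end, we can only cease to be low or become high. So the identity of $V$ induces a map along each edge. Multiply these maps by $\kappa_Q$, and let $\cK(V)$ be the resulting block Kasteleyn matrix.

In our space $V=R_{n-1}/\ell R_{n-2}$, let $F_i^k$ be the image of the span of the monomials with $r_i\geq k$. By ($*$), for either $t\neq i$, the monomials with $r_t=0$ and $r_i\geq k$ form a basis of $F_i^k$. Therefore
\begin{equation}
\label{eqn:datum}
N_i=F_i^{\alpha_i},\qquad I_i=F_{i-1}^{\,n-\alpha_i}
\end{equation}
is a split boundary datum with $\dim I_i=\alpha_i$. Moreover,
\begin{equation}
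\label{eqn:nested}
I_{i+1}\subset N_i\ \text{ if }\alpha_i+\alpha_{i+1}\leq n,\qquad
N_i\subset I_{i+1}\ \text{ if }\alpha_i+\alpha_{i+1}\geq n.
\end{equation}

\begin{lemma}
\label{lemma:incomplete}
For the datum~\eqref{eqn:datum}, we have $Z_\zeta^{na_1+\alpha_1,\,na_2+\alpha_2,\,na_3+\alpha_3}\doteq\det\cK(V)$.
\end{lemma}

\pf The part of the block $\mu$ which lies in our hexagon is cut out by the condition $r_i<\alpha_i$ if $\mu$ is $i$-high, and by $r_{j-1}\geq n-\alpha_j$ if $\mu$ is $j$-low. Some coordinate $r_t$ is unconstrained, so ($*$) applies. We treat the case where both conditions are present; for the others, replace $N_i$ by $0$ or $I_j$ by $V$.

Let $B$ be the span of the vertices of the block which satisfy the lower bound, and $B'\subset B$ the span of those which also violate the upper bound. The Kasteleyn matrix of the block preserves both, and the incomplete block is $B/B'$. For a black block, ($*$) identifies the cokernels on $B$ and $B'$ with $I_j$ and $I_j\cap N_i$, and the cokernel on $B/B'$ with their quotient. For a white block, ($*$) shows that $T_t$ identifies the kernels on $B$ and $B'$ with $I_j$ and $I_j\cap N_i$, and that the kernel on $B/B'$ is their quotient.

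Now apply~\eqref{eqn:eliminate} as in Lemma~\ref{lemma:squish}. To compute the map along an edge $(\mu,d)$, we may lift an element of the kernel on $B/B'$ to the kernel on $B$, because the vertices of $B'$ are sent outside the hexagon. So this map is induced by $\kappa_Q(\mu,d)\,T_dT_t^{-1}$. By Lemma~\ref{lemma:root}, $T_dT_t^{-1}=1_V$. $\hfill\square$

\medskip

The point of the next lemma is that the boundary datum interacts with the hexagon only through a $3\times3$ matrix, which does not depend on $n$.

\begin{lemma}
\label{lemma:three_by_three}
There is a matrix $g\in GL_3(\bbC(Q))$, depending only on $\ba$, such that
\[
\det\cK(V)\doteq M_\ba^{\dim V}\det\Bigl((g_{ij}\phi_{ij}):\bigoplus_jI_j\to\bigoplus_iV/N_i\Bigr)
\]
for every boundary datum. For $\epsilon\in\{0,1\}^3$, the principal minor of $g$ on the support of $\epsilon$ is $\doteq M_{\ba+\epsilon}/M_\ba$. Writing $h=g^{-1}$, we have
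\begin{equation}
\label{eqn:cycles}
\frac{g_{21}g_{32}g_{13}}{g_{11}g_{22}g_{33}}=Q^{|\ba|+1},\qquad
\frac{h_{12}h_{23}h_{31}}{h_{11}h_{22}h_{33}}=Q^{|\ba|+2}.
\end{equation}
\end{lemma}

\pf We eliminate the vertices in three stages.

For each of the six pairs $(i,j)$ with $j\neq i+1$, exactly two vertices are both $i$-high and $j$-low. They lie at a corner of the hexagon, and are joined by an edge of monochromatic weight $c_{ij}$, where
\[
c_{22}=Q^{a_2},\qquad c_{13}=Q^{-a_3-1},\qquad c_{ij}=1\text{ otherwise}.
\]
(We also put $c_{i,i+1}=1$.) Each of the two has one other neighbor. Taking the Schur complement of this edge contributes the factor $c_{ij}^{\rk\phi_{ij}}$. It also creates an entry, which is a scalar multiple of $\phi_{ij}$, from a $j$-low white vertex to an $i$-high black vertex.

Next take the Schur complement of $K\otimes1_V$, where $K$ is the monochromatic Kasteleyn matrix of $H_\ba$. This contributes $(\det K)^{\dim V}$ and creates further entries of the same kind. None of the scalars depends on the datum.

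Six paths remain. The $j$-low path has two white ends, so its scalar matrix is surjective with a one-dimensional kernel. The $i$-high path has two black ends, so its scalar matrix is injective with a one-dimensional cokernel. Trivialize these lines using the vectors of signed maximal minors. Then~\eqref{eqn:eliminate} holds with $\delta=\pm1$, and it produces scalars $g_{ij}$ such that
\begin{equation}
\label{eqn:exact}
\det\cK(V)=\pm(\det K)^{\dim V}\prod_{i,j}c_{ij}^{\rk\phi_{ij}}\cdot\det(g_{ij}\phi_{ij}).
\end{equation}

To find the minor $g_{\cI,\cJ}$ with row set $\cI$ and column set $\cJ$, take $V=\bbC$, with $N_i=0$ exactly for $i\in\cI$ and $I_j=\bbC$ exactly for $j\in\cJ$. Then $\cK(V)$ is the monochromatic Kasteleyn matrix $K_{\cI,\cJ}$ of the hexagon obtained from $H_\ba$ by moving the corresponding sides out one step. So
\begin{equation}
\label{eqn:minors}
g_{\cI,\cJ}=\pm\frac{\det K_{\cI,\cJ}}{\det K}\prod_{i\in\cI,\,j\in\cJ}c_{ij}^{-1}.
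\end{equation}
For $\cI=\cJ$ this hexagon is $H_{\ba+\epsilon}$. This gives the principal minors, and shows that $g$ is invertible.

It remains to prove~\eqref{eqn:cycles}. Counting edges of direction $3$ shows that translating $H_{b_1,b_2,b_3}$ by a vector $v$ multiplies its determinant by $\pm Q^{v_2b_1b_3}$. The hexagon of $g_{k-1,k+1}$ is the hexagon $H_{\ba+e_k}$ of $g_{kk}$, translated by $e_{k-1}-e_k$. By~\eqref{eqn:minors}, the first ratio in~\eqref{eqn:cycles} is therefore
\[
\pm Q^{-a_1a_3+a_1(a_3+1)}\,c_{22}/c_{13}=\pm Q^{|\ba|+1}.
\]
Similarly, express $h$ by cofactors. The hexagon of $h_{k+1,k-1}$ is the hexagon $H_{\ba+\one-e_k}$ of $h_{kk}$, translated by $e_k-e_{k-1}$. So the second ratio is
\[
\pm Q^{(a_1+1)(a_3+1)-(a_1+1)a_3}\,\frac{c_{22}^2c_{13}}{c_{22}c_{13}^2}=\pm Q^{|\ba|+2}.
\]

We find the signs by setting $Q=1$, where all of these minors are finite and nonzero. The point reflection $\mu_i\mapsto a_i-a_{i+1}-1-\mu_i$ of $H_{\ba+\one}$ exchanges black with white, and $i$-high with $(i+1)$-low. It transposes the scalar computation which defines $g$. So at $Q=1$ the matrix $(g_{i,j+1})_{i,j}$ is symmetric, up to signs of rows and columns, which do not affect the two ratios. Its inverse is then symmetric too. Thus $g_{k-1,k+1}=g_{kk}$ and $h_{k+1,k-1}=h_{kk}$, and both signs are $+$. $\hfill\square$

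\medskip

Call a sequence in $\bbC(Q)$ \emph{reversible} if its $a$th term, for all $a\geq0$, is $u^{\mathsf t}\,\mathsf T^av$ for fixed vectors $u,v$ and a fixed invertible matrix $\mathsf T$. Sums and products of reversible sequences are reversible, as one sees from direct sums and tensor products. By the Cayley--Hamilton theorem, a reversible sequence which vanishes for $a\geq1$ also vanishes for $a=0$.

\begin{lemma}
\label{lemma:reversible}
The sequences $Q^a$, $M_{a,b,c}$ and $Z_\zeta^{na+\alpha,B,C}$ are reversible in $a$, when the other parameters are fixed.
\end{lemma}

\pf Cut a diagram into slices perpendicular to the first axis. These form a decreasing chain of partitions in a $B\times C$ rectangle. For two such partitions, let $\mathsf T_i(\lambda,\nu)$ be the weight of $\nu$ as the $i$th slice if $\nu\subset\lambda$, and $0$ otherwise. Each $\mathsf T_i$ is triangular and invertible, and $\mathsf T_{i+n}=\mathsf T_i$. The partition function is the sum of the row of $(\mathsf T_0\cdots\mathsf T_{n-1})^a\,\mathsf T_0\cdots\mathsf T_{\alpha-1}$ indexed by the full rectangle. The same argument works for $M_{a,b,c}$, and the case of $Q^a$ is trivial. $\hfill\square$

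\section{The root of unity specialization in an arbitrary box}

The function $Z_\zeta^{A,B,C}$ is symmetric in $A,B,C$, so we may put the remainders in increasing order. Given $a,b,c\geq0$, we abbreviate
\[
s=a+b+c,\qquad[ijk]=M_{a+i,\,b+j,\,c+k}(Q),\qquad
\Omega=(1-Q^{s+1})\,\frac{[100]\,[010]\,[001]}{[000]}.
\]

\begin{theorem}
\label{thm:all_boxes}
Let $\zeta$ be a primitive $n$th root of unity, let $a,b,c\geq0$, and let $0\leq\alpha\leq\beta\leq\gamma\leq n$. Put $Z=Z_\zeta^{na+\alpha,\,nb+\beta,\,nc+\gamma}(Q)$.
\begin{enumerate}
\item[(i)] If $\beta+\gamma\leq n$, then
\[
Z=[000]^{n-\alpha-\beta-\gamma}\,[100]^\alpha\,[010]^\beta\,[001]^\gamma\;Z_\zeta^{\alpha,\beta,\gamma}(Q^{s+1}).
\]
\item[(ii)] If $\alpha+\gamma\leq n\leq\beta+\gamma$, then
\[
Z=\Omega^\alpha\,[001]^{n-\alpha-\beta}\,[010]^{n-\alpha-\gamma}\,[011]^{\beta+\gamma-n}.
\]
\item[(iii)] If $\alpha+\beta\leq n\leq\alpha+\gamma$, then
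\[
Z=\Omega^{n-\gamma}\,[001]^{n-\alpha-\beta}\,[101]^{\alpha+\gamma-n}\,[011]^{\beta+\gamma-n}.
\]
\item[(iv)] If $n\leq\alpha+\beta$, then
\[
Z=[111]^{\alpha+\beta+\gamma-2n}\,[011]^{n-\alpha}\,[101]^{n-\beta}\,[110]^{n-\gamma}\;Z_{\zeta^{-1}}^{n-\alpha,\,n-\beta,\,n-\gamma}(Q^{s+2}).
\]
\end{enumerate}
\end{theorem}

\pf Write $\ba=(a,b,c)$ and $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,\gamma)$. After clearing denominators, Lemma~\ref{lemma:reversible} extends each formula from positive $a,b,c$ to nonnegative $a,b,c$, one variable at a time. So we assume $a,b,c\geq1$. Both sides of each formula equal $1$ at $Q=0$, so it is enough to prove it with $\doteq$ in place of equality.

For a split datum $U$, let $P_i$ be the projection onto $I_i$ along $N_i$. Identify $U/N_i$ with $I_i$, so that $\phi_{ij}$ is the restriction of $P_i$ to $I_j$, and put $\Delta(U)=\det(g_{ij}\phi_{ij})$. Lemmas~\ref{lemma:incomplete} and~\ref{lemma:three_by_three} give
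\[
Z\doteq[000]^n\Delta(V)
\]
for the datum~\eqref{eqn:datum}.

\smallskip
\emph{Case} (i). Here we use only that all $\alpha_i+\alpha_{i+1}\leq n$, and not the ordering. By~\eqref{eqn:nested}, $\phi_{i,i+1}=0$ for each $i$. A nonzero term of the determinant must therefore use equally many entries from each of the blocks $(2,1)$, $(3,2)$ and $(1,3)$. So, even for a matrix $g$ of indeterminates,
\begin{equation}
\label{eqn:Theta}
\det(g_{ij}\phi_{ij})=g_{11}^{\alpha_1}g_{22}^{\alpha_2}g_{33}^{\alpha_3}\;
\Theta\!\left(\frac{g_{21}g_{32}g_{13}}{g_{11}g_{22}g_{33}}\right),
\end{equation}
where $\Theta$ is a polynomial with $\Theta(0)=1$ which does not depend on $\ba$. Lemma~\ref{lemma:three_by_three} now gives formula (i), with $\Theta(Q^{s+1})$ as its last factor. By Lemma~\ref{lemma:reversible}, that formula remains true at $a=b=c=0$, where it says that $\Theta=Z_\zeta^{\alpha_1,\alpha_2,\alpha_3}$.

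\smallskip
\emph{Case} (iv). Let $\phi'_{ij}:N_j\to V/I_i$ be the natural map. Jacobi's complementary minor identity, applied to the automorphism $g\otimes1_V$ of $V^3$, gives
\[
\Delta(V)\doteq(\det g)^n\det(h_{ij}\phi'_{ij}).
\]
Renaming $x_i$ as $x_{4-i}$ turns $R$ into the algebra which belongs to $\zeta^{-1}$, and fixes $\ell$. Under this renaming, the datum~\eqref{eqn:datum} for $\zeta^{-1}$ and the remainders $\bar\alpha_i=n-\alpha_{5-i}$ has subspaces $\bar I_i=N_{5-i}$ and $\bar N_i=I_{5-i}$. No two of the $\bar\alpha_i$ add up to more than $n$. So we may apply~\eqref{eqn:Theta} to this datum and the matrix $(h_{5-i,\,5-j})$. With~\eqref{eqn:cycles}, this gives
\[
\det(h_{ij}\phi'_{ij})\doteq h_{11}^{n-\alpha}h_{22}^{n-\beta}h_{33}^{n-\gamma}\;
Z_{\zeta^{-1}}^{n-\alpha,\,n-\beta,\,n-\gamma}(Q^{s+2}).
\]
Formula (iv) follows, since $\det g\doteq[111]/[000]$ and $h_{11}\doteq[011]/[111]$, and likewise for $h_{22}$ and $h_{33}$.

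\smallskip
\emph{Cases} (ii) \emph{and} (iii). View $V$ as a module over the algebra generated by $P_1,P_2,P_3$. A composition series makes $(g_{ij}\phi_{ij})$ block triangular, so $\Delta(V)$ is the product of $\Delta(U)$ over the composition factors $U$. By~\eqref{eqn:nested} we have $I_2\subset N_1$ and $N_2\subset I_3$. We also have $I_1\subset N_3$ in case (ii), and $N_3\subset I_1$ in case (iii). These inclusions are polynomial relations among the $P_i$, so they hold in each $U$.

Suppose first that $\dim U=1$, and put $\epsilon_i=\dim I_i$. Then $[000]\,\Delta(U)\doteq[\epsilon_1\epsilon_2\epsilon_3]$. The inclusions allow only $\epsilon=001,010,011$ in case (ii), and only $\epsilon=001,101,011$ in case (iii).

Now suppose that $\dim U>1$, so that the $P_i$ have no common eigenvector in $U$. Since $I_2\cap I_3\subset N_1$, we get $I_2\cap I_3=0$, and hence $I_3=N_2$. Since $N_1\cap N_2\subset I_3$, we get $N_1\cap N_2=0$, and hence $N_1=I_2$. Then $N_1\cap N_3\subset I_2$ and $I_1\cap I_3\subset N_2$ vanish as well, and either of the two possible inclusions gives $N_3=I_1$. So $N_i=I_{i+1}$ for all $i$, and the $I_i$ are pairwise complementary. Choose nonzero $v_i\in I_i$ with $v_1+v_2+v_3=0$. Then
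\[
P_iv_i=v_i,\qquad P_iv_{i+1}=0,\qquad P_iv_{i-1}=-v_i.
\]
The $v_i$ span a submodule, which must be $U$. Thus $\dim U=2$, each $I_i$ is a line, and
\[
[000]^2\Delta(U)=[000]^2\,(g_{11}g_{22}g_{33}-g_{21}g_{32}g_{13})\doteq\Omega .
\]

In each case there are only four possible composition factors. Their multiplicities are determined by the four equations $\dim V=n$ and $\rk P_i=\alpha_i$, and the solutions are the exponents in (ii) and (iii). $\hfill\square$

\medskip

For $n=2$, case (i) already covers every box. Young's identity $Z_{-1}^{2a,2b,2c}=[000]^2$ is thus completed by
\[
Z_{-1}^{2a+1,2b,2c}=[000]\,[100],\qquad
Z_{-1}^{2a+1,2b+1,2c}=[100]\,[010],\qquad
Z_{-1}^{2a+1,2b+1,2c+1}=\Omega.
\]

\section{Conclusions}

The last factors in cases (i) and (iv) of Theorem~\ref{thm:all_boxes} come from a finite list of polynomials for each $n$, all of degree at most $n/2$. They cannot in general be replaced by cyclotomic products. For example, $Z_\zeta^{1,1,2}(Q)=1+(\zeta+\zeta^2)Q$, whose root lies off the unit circle once $n\geq4$.

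Letting the box grow in Theorem~\ref{thm:classification}, we see that the unrestricted $\bbZ_n\times\bbZ_n$ partition function equals $\prod_{k\geq1}(1-Q^k)^{-nk}$ whenever $X$ and $Y$ are simultaneously triangularizable. One may ask whether this single identity of power series already forces triangularizability. For $n=2$ it does, because the coefficient of $p$ is the same as in $Z_q^{2,2,2}$. For larger $n$ our proof uses boxes of finite height in an essential way, and we do not know the answer.

\end{document}
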